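\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\mat}[4]{\left[\begin{array}{cc}#1&#2\\#3&#4\end{array}\right]}

\begin{document}

\begin{center}
{\Large\bf A short proof of the theorem on the cusp amplitudes of a
congruence subgroup of $SL_2$ over a Dedekind domain}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Mason and Schweizer, generalizing a theorem of Larcher, proved that a
congruence subgroup of $SL_2$ over a Dedekind domain has a smallest and a
largest cusp amplitude.
\par
We deduce this directly from the Chinese Remainder Theorem. The proof shows
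more: the exponents of the different primes in a cusp amplitude vary
independently of one another.
\par
We also give short, self-contained proofs of their theorems on the
quasi-level and the index.
\end{abstract}

\subsection*{Introduction}

Let $D$ be a Dedekind domain, let $G=SL_2(D)$, and put
$$T(x)=\mat{1}{x}{0}{1},\qquad S(x)=\mat{1}{0}{x}{1}.$$
For an ideal $\fn$ we write $G(\fn)$ for the kernel of reduction modulo
$\fn$. A subgroup $H$ of $G$ is a {\it congruence subgroup} if it contains
$G(\fn)$ for some $\fn\neq 0$.

For $g\in G$, the elements $x\in D$ with $gT(x)g^{-1}\in H$ form an additive
group. The largest ideal in this group is the {\it cusp amplitude}
$\fc(H,g)$. It depends only on the $H$-orbit of the cusp $g(\infty)$. We put
$$\cA(H)=\{\fc(H,g):g\in G\}.$$
The {\it level} $l(H)$ is the largest ideal all of whose elements $x$ satisfy
$gT(x)g^{-1}\in H$ for every $g\in G$. Thus it is the intersection of the
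members of $\cA(H)$. Our main purpose is to give a simple proof of the first
principal result of Mason and Schweizer [MSch].

\medskip\noindent
{\bf Theorem A.} {\it For every congruence subgroup $H$ of $G$, both ideals
$$\fc_{\min}=\bigcap_{\fa\in\cA(H)}\fa\qquad\mbox{and}\qquad
\fc_{\max}=\sum_{\fa\in\cA(H)}\fa$$
belong to $\cA(H)$. In particular $l(H)=\fc(H,g)$ for some $g\in G$.}

\medskip
The case $D=\ZZ$ is due to Larcher [La1], who used Dirichlet's theorem on
primes in progressions. Stothers [St] gave another proof for the minimum in
that case. The general proof in [MSch, Section 2] has three stages. First the
maximum is constructed by solving a system of congruences. Next it is shown
that the product of the amplitudes at $0$ and $\infty$ lies in the level.
Finally these two facts yield the minimum, by contradiction. The last two
stages each split into cases. They rely on the Fricke--Wohlfahrt theorem, on
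generators for $SL_2$ of a field, and on the structure of the quotients
$G(\fq)/G(\fq')$.

We replace all three stages by one observation. If $G(\fn)\leq H$ and $\fp^e$
is the exact power of a prime $\fp$ dividing $\fn$, then {\it the exponent of
$\fp$ in $\fc(H,g)$ depends only on the first column of $g$ modulo $\fp^e$}.
Since that column can be prescribed at each prime separately, all the
exponents can be made maximal at once, or minimal at once. We need only the
factorization of ideals and the Chinese Remainder Theorem (CRT).

The use of the CRT to find a cusp that approximates two given ones already
occurs in the proof of [MSch, Theorem 2.7], where it gives an inclusion of
ideals. What we add is that each exponent is determined exactly, so that the
minimum costs no more than the maximum. Arguing one prime at a time is of
course a familiar method; see [Z] for a recent application to counting cusps.
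For $D=\ZZ$ Larcher pursued the subject in [La2], and we recall that the
closure of the set of amplitudes under gcd and lcm is attributed to him. We
have not consulted [La1], [La2] or [St] at first hand, and we make no claim
of priority for $D=\ZZ$.

The other two principal results of [MSch] involve the {\it quasi-level}
$$ql(H)=\{x\in D: gT(x)g^{-1}\in H\mbox{ for all }g\in G\},$$
an additive group whose largest ideal is $l(H)$, and the following
hypothesis on a non-zero ideal $\fq$.

\medskip\noindent
{\bf Condition L.} Every prime divisor $\fp$ of $\fq$ satisfies
\begin{itemize}
\item[(i)] $2\notin\fp$;
\item[(ii)] $|D/\fp|\neq 3$ or $\ord_\fp(\fq)\geq 2$.
\end{itemize}

\noindent
{\bf Theorem B.} {\it If $H$ is a congruence subgroup and $l(H)$ satisfies
Condition L, then $ql(H)=l(H)$.}

\medskip\noindent
{\bf Theorem C.} {\it If moreover $H$ has finite index $n$ in $G$, then
$|D/l(H)|$ divides $n!$. When $H$ is normal, $|D/l(H)|$ divides $n$.}

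\medskip
In [MSch] Theorem B is derived from Klingenberg's work [K] on normal
subgroups over local rings, in the manner of McQuillan [Mc]. We use instead a
difference of squares and one matrix identity. No result from the literature
is assumed in any of the three proofs.

Section 1 contains the approximation lemma, and Section 2 completes the proof
of Theorem A. Theorems B and C are proved in Sections 3 and 4, which play no
part in the proof of Theorem A.

\subsection*{1. Congruence subgroups}

In this section and the next we fix a non-zero ideal
$$\fn=\fp_1^{e_1}\cdots\fp_r^{e_r},$$
where the $\fp_i$ are distinct primes and $e_i\geq 1$. If $G(\fn)\leq H$,
then membership of $H$ depends only on the class of a matrix modulo $\fn$. For
a matrix $g$ of determinant $1$ with first column $\binom{a}{c}$ we have
\begin{equation}\label{conj}
gT(x)g^{-1}=I_2+x\mat{-ac}{a^2}{-c^2}{ac}.
\end{equation}
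The following form of approximation is standard.

\medskip\noindent
{\bf Lemma 1.1.} {\it Given $g_1,\dots,g_r\in G$, there is a $g\in G$ whose
first column is congruent to that of $g_i$ modulo $\fp_i^{e_i}$, for every
$i$.}

\medskip\noindent
{\bf Proof.} Let $\binom{a_i}{c_i}$ be the first column of $g_i$. By the CRT
choose $c$ with $c\equiv c_i\pmod{\fp_i^{e_i}}$ for all $i$. Adding an element
of $\fn$ if necessary, we may assume $c\neq 0$, so that only finitely many
primes contain $c$. Now choose $a$ with $a\equiv a_i\pmod{\fp_i^{e_i}}$ for
all $i$, and with $a\equiv 1$ modulo each prime that contains $c$ and is not
one of the $\fp_i$. Since $\fp_i$ does not contain both $a_i$ and $c_i$, no
maximal ideal contains both $a$ and $c$. Hence $ad-bc=1$ for some $b,d\in D$,
and this gives $g$. \hfill$\Box$

\subsection*{2. Cusp amplitudes}

Let $G(\fn)\leq H\leq G$. By (\ref{conj}) every cusp amplitude of $H$
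contains $\fn$, so we can write
$$\fc(H,g)=\fp_1^{k_1(g)}\cdots\fp_r^{k_r(g)},\qquad 0\leq k_i(g)\leq e_i.$$

\noindent
{\bf Lemma 2.1.} {\it The exponent $k_i(g)$ depends only on the first column
of $g$ modulo $\fp_i^{e_i}$.}

\medskip\noindent
{\bf Proof.} Write $\fn=\fp_i^{e_i}\fn'$. As $k_j(g)\leq e_j$ for $j\neq i$,
the number $k_i(g)$ is the least $k\geq 0$ with
$\fp_i^k\fn'\subseteq\fc(H,g)$. In other words, it is the least $k\geq 0$
such that
$$gT(x)g^{-1}\in H\quad\mbox{for all }x\in\fp_i^k\fn'.$$
For $x\in\fn'$, changing $a$ and $c$ by elements of $\fp_i^{e_i}$ does not
change the right side of (\ref{conj}) modulo $\fn$. So it does not affect
whether $gT(x)g^{-1}$ lies in $H$. \hfill$\Box$

\medskip\noindent
{\bf Theorem 2.2.} {\it Let $K_i=\{k_i(g):g\in G\}\subseteq\{0,\dots,e_i\}$.
Then
$$\cA(H)=\{\fp_1^{m_1}\cdots\fp_r^{m_r}: m_1\in K_1,\dots,m_r\in K_r\}.$$}

\noindent
{\bf Proof.} Every amplitude has this form by definition. Conversely, let
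$m_i=k_i(g_i)$ for $1\leq i\leq r$, and take $g$ as in Lemma 1.1. Then
$k_i(g)=m_i$ for all $i$, by Lemma 2.1. \hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem A.} We have $\fc_{\min}=\prod_i\fp_i^{\max K_i}$ and
$\fc_{\max}=\prod_i\fp_i^{\min K_i}$. Both lie in $\cA(H)$ by Theorem 2.2.
\hfill$\Box$

\medskip\noindent
{\bf Remarks 2.3.}
\begin{itemize}
\item[a)] In the same way, the sum and the intersection of any non-empty
family of cusp amplitudes of $H$ are cusp amplitudes of $H$.
\item[b)] As a test for congruence, Theorem 2.2 is stronger than Theorem A.
The subgroups of $SL_2(\ZZ)$ with cusp-split $(1,6)$ satisfy the conclusion
of Theorem A, and in [MSch, Example 2.12] their index is used to show that
they are non-congruence. Theorem 2.2 shows it at once, because a congruence
subgroup with amplitudes $(1)$ and $(6)$ also has amplitudes $(2)$ and $(3)$.
\end{itemize}

\subsection*{3. Quasi-level}

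We need two classical facts. The second goes back to Fricke and Wohlfahrt [W]
for $D=\ZZ$, and is [MSch, Corollary 1.4] in general. Both come from the usual
row reduction over a semilocal ring (compare [B]), which we include for
completeness. Note that $S(-x)$ is conjugate to $T(x)$ in $SL_2$ of any
commutative ring, by (\ref{conj}) with $a=0$, $c=1$.

\medskip\noindent
{\bf Lemma 3.1.} {\it Let $\fn$ be a non-zero ideal.
\begin{itemize}
\item[(i)] The reduction map $G\to SL_2(D/\fn)$ is onto.
\item[(ii)] If a normal subgroup $N$ of $G$ contains $G(\fn)$, and contains
$T(x)$ for all $x$ in an ideal $\fq$, then $G(\fq)\leq N$.
\end{itemize}}

\noindent
{\bf Proof.} The ring $R=D/\fn$ is a finite product of local rings. Let $\fa$
be an ideal of $R$, and let
$$X=\mat{a}{b}{c}{d}\in SL_2(R),\qquad X\equiv I_2\pmod{\fa}.$$
Let $t\in R$ be $0$ in the factors where $a$ is a unit and $1$ in the others.
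In the latter factors $c$ is a unit. Hence $t\in cR\subseteq\fa$ and
$a+tc\in R^*$. Replacing $X$ by $T(t)X$, we may assume that $a\in R^*$. Then
\begin{equation}\label{fact}
X=S\Bigl(\frac{c-1}{a}\Bigr)\,T(a-1)\,S(1)\,T\Bigl(\frac{b+1-a}{a}\Bigr),
\end{equation}
since both sides have the same first row, first column and determinant.

With $\fa=R$, this shows that $SL_2(R)$ is generated by the matrices $T(x)$
and $S(x)$. These lift to $G$, which proves (i).

For (ii) let $\fa$ be the image of $\fq$. The image $\overline N$ of $N$ is
normal in $SL_2(R)$ by (i), and contains $T(x)$ and $S(x)$ for all $x\in\fa$.
In particular it contains $T(t)$ and the two upper triangular factors in
(\ref{fact}). So modulo $\overline N$ the matrix $X$ equals
$S((a-1+c)/a)$, which lies in $\overline N$. Thus $X\in\overline N$, and (ii)
follows because $G(\fn)\leq N$. \hfill$\Box$

\medskip
We prove Theorem B one prime at a time. The stability of the quasi-level under
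squares of units, used below, is an idea of Serre [Se, Proposition 1]; see
also [MSch, Lemma 4.2].

\medskip\noindent
{\bf Theorem 3.2.} {\it Let $H$ be a congruence subgroup of level $\fq$. Let
$\fp$ be a prime divisor of $\fq$ satisfying parts {\rm (i)} and {\rm (ii)}
of Condition L, and let $e=\ord_\fp(\fq)$. Then $ql(H)\subseteq\fp^e$.}

\medskip\noindent
{\bf Proof.} Let $N$ be the intersection of the conjugates of $H$. It is a
normal congruence subgroup, and $ql(H)=\{x:T(x)\in N\}$. By Lemma 3.1,
$G(\fq)\leq N$, and the image $\overline N$ of $N$ is normal in $SL_2(R)$,
where now $R=D/\fq$. The additive group
$$Q=ql(H)/\fq=\{x\in R:T(x)\in\overline N\}=\{x\in R:S(x)\in\overline N\}$$
has the following properties.
\begin{itemize}
\item[(a)] It contains no non-zero ideal of $R$, by the definition of the
level.
\item[(b)] If $u\in R^*$ then $u^2Q\subseteq Q$, by conjugation with
$\mathrm{diag}(u,u^{-1})$.
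\end{itemize}
Write $R=L\times R'$ with $L=D/\fp^e$. We regard $L$ and its maximal ideal
$\fm$ as ideals of $R$, and denote the identity element of $L$ by
$\varepsilon$. Note that $2\varepsilon$ is a unit of $L$. Given $x\in Q$, we
must show that $Lx=0$.

It is enough to find a unit $w$ of $L$ such that
\begin{equation}\label{sq}
y^2wx\in Q\quad\mbox{for all }y\in L.
\end{equation}
For then $Q$ contains $(y+\varepsilon)^2wx-(y-\varepsilon)^2wx=4ywx$ for all
$y\in L$. So it contains the ideal $Lx$, which is zero by (a).

\medskip\noindent
{\bf Case 1: $e=1$.} Here $L$ is a field with more than three elements.
Choose $v\in L$ different from $0$ and $\pm\varepsilon$, and put
$w=v^2-\varepsilon$. For non-zero $y\in L$, the elements $(yv,1)$ and $(y,1)$
of $L\times R'$ are units, and the difference of their squares is $y^2w$.
Hence (\ref{sq}) follows from (b).

\medskip\noindent
{\bf Case 2: $e\geq 2$.} Each $m\in\fm$ is nilpotent, so $1\pm m\in R^*$, and
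(b) gives
$$4mx=(1+m)^2x-(1-m)^2x\in Q.$$
Thus $\fm x=0$ by (a). As $\fm\neq 0$, the element $\varepsilon x$ is not a
unit of $L$. So $\varepsilon x\in\fm$, and therefore $\varepsilon x^2=0$. For
$y\in L$, the group $\overline N$ contains
$$X_y=S(y)T(x)S(-y)=I_2+x\mat{-y}{1}{-y^2}{y},$$
and we have
$$X_y\,T(-2x)\,X_{-y}=S(-2y^2x).$$
Indeed, over $R'$ we have $y=0$ and both sides are $I_2$. Over $L$ we have
$x^2=0$, so the product is found by adding the terms linear in $x$. Hence
$2y^2x\in Q$, which is (\ref{sq}) with $w=2\varepsilon$. \hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem B.} Theorem 3.2 applies to every prime divisor of
$l(H)$, so $ql(H)\subseteq l(H)$. The reverse inclusion holds by definition.
\hfill$\Box$

\medskip\noindent
{\bf Remark 3.3.} Theorem B remains true if part (ii) of Condition L fails
for exactly one prime $\fp$. For then $\fq=\fp\fq'$ with $|\fq'/\fq|=3$, and
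Theorem 3.2 gives $\fq\subseteq ql(H)\subseteq\fq'$. So $ql(H)$ is $\fq$ or
$\fq'$. In either case it is an ideal, and hence equals $l(H)$. Two such
primes cannot be allowed, by [MSch, Example 4.10].

\subsection*{4. Level and index}

\noindent
{\bf Proof of Theorem C.} Again let $N$ be the intersection of the conjugates
of $H$. The homomorphism $x\mapsto T(x)N$ from the additive group of $D$ to
$G/N$ has kernel $ql(H)$, which is $l(H)$ by Theorem B. Hence $|D/l(H)|$
divides $|G:N|$. This index divides $n!$, because $G/N$ acts faithfully on
the $n$ cosets of $H$, and it equals $n$ when $H$ is normal. \hfill$\Box$

\subsection*{References}

\begin{itemize}
\item[{[B]}] H. Bass: {\it Algebraic $K$-theory}, Benjamin, New York, 1968.
\item[{[K]}] W. Klingenberg: Lineare Gruppen \"uber lokalen Ringen,
{\it Amer. J. Math.} {\bf 83} (1961), 137--153.
\item[{[La1]}] H. Larcher: The cusp amplitudes of the congruence subgroups of
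the classical modular group, {\it Illinois J. Math.} {\bf 26} (1982),
164--172.
\item[{[La2]}] H. Larcher: The cusp amplitudes of the congruence subgroups of
the classical modular group. II, {\it Illinois J. Math.} {\bf 28} (1984),
312--338.
\item[{[Mc]}] D. L. McQuillan: Classification of normal congruence subgroups
of the modular group, {\it Amer. J. Math.} {\bf 87} (1965), 285--296.
\item[{[MSch]}] A. W. Mason and A. Schweizer: The cusp amplitudes and
quasi-level of a congruence subgroup of $SL_2$ over any Dedekind domain,
arXiv:0909.0799. (Our references follow the numbering of the arXiv text.)
\item[{[Se]}] J.-P. Serre: Le probl\`eme des groupes de congruence pour
$SL_2$, {\it Ann. of Math.} {\bf 92} (1970), 489--527.
\item[{[St]}] W. W. Stothers: Level and index in the modular group,
{\it Proc. Roy. Soc. Edinburgh Sect. A} {\bf 99} (1984), 115--126.
\item[{[W]}] K. Wohlfahrt: An extension of F. Klein's level concept,
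{\it Illinois J. Math.} {\bf 8} (1964), 529--535.
\item[{[Z]}] S. Zhao: Decay of weighted cusp counts for congruence subgroups
of $SL_2$ over number fields, arXiv:2605.17972.
\end{itemize}

\end{document}
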